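\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\DeclareMathOperator{\mdim}{mdim}
\newcommand{\mmdim}{\mdim_{\mathrm M}}
\newcommand{\madim}{\mdim_{\mathrm A}}
\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\hc}{h_{\mathrm c}}

\begin{document}

\title[Mean Assouad dimension of carpet systems]{Mean Assouad dimension and
spectrum of Bedford--McMullen carpet systems: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Mean Assouad dimension, mean Assouad spectrum, Bedford--McMullen
carpet systems, topological conditional entropy.}
\subjclass[2020]{28A80, 37B40, 37C45, 37B10.}

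\begin{abstract}
We give a short, self-contained proof of the formulae of Huo and \'Spiewak for
the \textit{mean Assouad dimension} and \textit{mean Assouad spectrum} of
infinite-dimensional Bedford--McMullen carpet systems. One product identity
determines the underlying covering function at all pairs of scales, up to a
bounded error. Both formulae follow by substitution, as does Tsukamoto's formula
for the metric mean dimension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
The Minkowski dimension of a compact set records how many small balls are needed
to cover all of it, while the Assouad dimension looks at its most crowded parts.
The carpets of Bedford \cite{Bed84} and McMullen \cite{Mc84} are the standard
sets on which the two differ, and their Assouad dimension was found by Mackay
\cite{Mac11}. Fraser and Yu \cite{FY18} explored the gap by means of the
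\textit{Assouad spectrum}, which they computed for carpets in
\cite[Theorem 3.3]{FY18b}.

The theory of \textit{mean dimension}, going back to Gromov \cite{Gro99},
measures dimension per unit of time. Its counterpart of the Minkowski dimension
is the metric mean dimension of Lindenstrauss and Weiss \cite{LW00}. Tsukamoto
\cite{Tsu25} associated an infinite-dimensional carpet with every subshift over a
product alphabet, and computed its metric mean dimension and mean Hausdorff
dimension. Huo and \'Spiewak \cite{HS26} then defined the mean Assouad dimension
and spectrum and determined both for these systems. Their proof, the only one we
know of, adapts the covering argument of Fraser and Yu. It treats the dimension
and the two branches of the spectrum separately.

\subsection{Results}
We reprove the theorem of Huo and \'Spiewak in full generality (Theorem
\ref{thm:main}). The proof rests on one observation. Consider the map that forgets
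those digits of a point which matter at a small scale $\rho$ but not at a larger
scale $r$. It is a Cartesian product of maps, one for each digit position, and
\textit{the largest fibre of a product is the product of the largest fibres}.
This gives an exact count, and with it a single formula for all pairs of scales
(Theorem \ref{thm:two-scale}). No iterated covering construction, division into
ranges of scales, or separate lower bound for each range is needed. We use
nothing from \cite{HS26} or \cite{Tsu25} except the definitions.

The ingredients have predecessors. Our addresses label the approximate squares of
\cite{Bed84,Mc84}, which were used for carpet systems in \cite{Tsu25,HS26}. In
finite dimension their comparison with balls is standard, see e.g.\
\cite{Fra14,FH17}. The counts in \cite{FY18b,HS26} are instances of our product
identity, and products over digit positions also occur in \cite{DFSU}. The proof
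of Lemma \ref{lem:words} is a symbolic version of Bowen's argument for the entropy
of fibres \cite[Theorem 17]{Bow71}; see also \cite{DS02}. Studying the whole
two-scale function is the point of view of Orgov\'anyi and Rutar \cite{OR25},
proposed for dynamical systems in \cite[Remark 4.4]{HS26}.

\subsection{Organization of the paper}
Section \ref{sec:defs} recalls the invariants. The theorems are stated in
Subsection \ref{sec:statements} and proved in the rest of Section
\ref{sec:carpets}. Section \ref{sec:comparison} compares the argument with the
original one.

\section{Mean Assouad dimension and spectrum}\label{sec:defs}

\subsection{Topological entropy and metric mean dimension}
Logarithms are natural, $\#$ denotes cardinality, and $s^+=\max\{s,0\}$. Let
$(X,d)$ be a compact metric space and $T:X\to X$ a continuous map. The
\textbf{covering number} $N_d(E,\eps)$ is the least number of open sets of
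diameter at most $\eps$ that cover $E$. For $M\in\N$ put
\[
d_M(z,z')=\max_{0\le i<M}d(T^iz,T^iz'),\qquad
B_{d_M}(z,r)=\{z'\in X: d_M(z,z')\le r\}.
\]
The \textbf{topological conditional entropy} of a factor map $\pi:X\to Y$ is
\[
\htop(X|Y,T)=\lim_{\eps\to0}\lim_{M\to\infty}\frac1M
\sup_{y\in Y}\log N_{d_M}(\pi^{-1}(y),\eps).
\]
When $Y$ is a point, this is the \textbf{topological entropy} $\htop(X,T)$.
Neither depends on the choice of a compatible metric. The \textbf{metric mean
dimension} is
\[
\mmdim(X,T,d)=\lim_{\eps\to0}\lim_{M\to\infty}
\frac{\log N_{d_M}(X,\eps)}{M\log(1/\eps)},
\]
provided that the limit in $\eps$ exists.

\subsection{Mean Assouad dimension and mean Assouad spectrum}
Following \cite{HS26}, for $0<\rho<r$ set
\[
S(X,r,\rho)=\lim_{M\to\infty}\frac1M\sup_{z\in X}
\log N_{d_M}(B_{d_M}(z,r),\rho).
\]
All the limits in $M$ above exist by sub-additivity. (Our estimates for $S$ apply
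equally to the upper and the lower limit.) The \textbf{mean Assouad dimension}
$\madim(X,T,d)$ is the infimum of those $s>0$ for which there is $C>0$ with
\begin{equation}\label{eq:def}
e^{S(X,r,\rho)}\le C(r/\rho)^s
\end{equation}
for all $0<\rho<r$. For $\theta\in(0,1)$, the \textbf{mean Assouad spectrum}
$\madim^\theta(X,T,d)$ is defined in the same way, with \eqref{eq:def} required
only for $0<r<1$ and $\rho=r^{1/\theta}$. In particular
$\madim^\theta\le\madim$.

\section{Mean Assouad dimension and spectrum of carpet systems}\label{sec:carpets}

\subsection{Definitions and results}\label{sec:statements}
Fix integers $a>b\ge2$, and put $A=\{0,\dots,a-1\}$ and $B=\{0,\dots,b-1\}$. We
write $\sigma$ for the left shift on any sequence space. Let
$\Om\subset(A\times B)^\N$ be a non-empty closed set with $\sigma(\Om)\subset\Om$.
Let $\pi:\Om\to B^\N$ be the projection and $\Om'=\pi(\Om)$. We abbreviate
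\[
h=\htop(\Om,\sigma),\qquad h'=\htop(\Om',\sigma),\qquad
\hc=\htop(\Om|\Om',\sigma).
\]

An element of $\Om^\N$ is a sequence $\omega=(x_m,y_m)_{m\ge1}$ of points of
$\Om$, where $x_m=(x_{m,j})_{j\ge1}\in A^\N$ and $y_m=(y_{m,j})_{j\ge1}\in B^\N$.
We call $m$ the \textbf{level}. Summing coordinatewise, define
\[
\Phi(\omega)=\Big(\sum_{m\ge1}\frac{x_m}{a^m},\ \sum_{m\ge1}\frac{y_m}{b^m}\Big)
\in[0,1]^\N\times[0,1]^\N.
\]
The \textbf{Bedford--McMullen carpet system} is the compact $\sigma$-invariant set
$X_\Om=\Phi(\Om^\N)$, with the metric
\[
d\big((\xi,\eta),(\xi',\eta')\big)
=\sum_{j\ge1}2^{-j}\max\{|\xi_j-\xi_j'|,\,|\eta_j-\eta_j'|\}.
\]

The first formula below is due to Tsukamoto \cite[Theorem 5.3]{Tsu25}. The other
two form the main theorem of Huo and \'Spiewak \cite[Theorem 5.2]{HS26}.

\begin{thm}\label{thm:main}
For the system $(X_\Om,\sigma,d)$ and every $\theta\in(0,1)$,
\begin{align}
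\mmdim&=\frac{h}{\log a}+\Big(\frac1{\log b}-\frac1{\log a}\Big)h',
\label{eq:M}\\
\madim&=\frac{\hc}{\log a}+\frac{h'}{\log b},\label{eq:A}\\
\madim^\theta&=\min\left\{
\frac{\mmdim-\theta\left(\big(\frac1{\log a}-\frac1{\log b}\big)\hc
+\frac{h}{\log b}\right)}{1-\theta},\ \madim\right\}.\label{eq:spec}
\end{align}
\end{thm}

We deduce all three from a more precise statement. Put
\[
D=\frac{\hc}{\log a}+\frac{h'}{\log b},\qquad \Delta=\hc+h'-h.
\]
From now on, $O(1)$ denotes a quantity bounded in absolute value in terms of $a$
and $b$ alone.

\begin{thm}\label{thm:two-scale}
We have $\Delta\ge0$, and for all $0<\rho<r\le1$,
\begin{equation}\label{eq:two-scale}
S(X_\Om,r,\rho)=D\log\frac r\rho
-\Delta\left(\frac{\log(1/\rho)}{\log a}-\frac{\log(1/r)}{\log b}\right)^{+}
+O(1).
\end{equation}
\end{thm}

\subsection{Preparations for the proofs}
We first express the entropies through words. Write $w|_n$ for the prefix of
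length $n$ of a sequence $w$, and $E|_n=\{w|_n:w\in E\}$. Let
$\pi_n:\Om|_n\to\Om'|_n$ be the projection, and put
\[
f_n=\max_{v\in\Om'|_n}\#\pi_n^{-1}(v),\qquad
g_n=\max_{y\in\Om'}\#\big(\pi^{-1}(y)|_n\big).
\]
For the metric $\delta(w,w')=2^{-\min\{j:\,w_j\ne w_j'\}}$ and $i\ge2$ one has
$N_{\delta_M}(E,2^{-i})=\#E|_{M+i-2}$. So the definitions read
\begin{equation}\label{eq:entropies}
h=\lim_{n\to\infty}\frac{\log\#\Om|_n}{n},\qquad
h'=\lim_{n\to\infty}\frac{\log\#\Om'|_n}{n},\qquad
\hc=\lim_{n\to\infty}\frac{\log g_n}{n}.
\end{equation}

\begin{lem}\label{lem:words}
$\lim_{n\to\infty}\frac1n\log f_n=\hc$.
\end{lem}

\begin{proof}
Clearly $f_n\ge g_n$. For the other direction fix $M$. There is $L\ge M$ such
that, for $w\in\Om$, prescribing $\pi(w)|_L$ leaves at most $g_M$ possibilities
for $w|_M$. Otherwise, for every $L\ge M$ there would be $g_M+1$ points of $\Om$
with distinct prefixes of length $M$ whose projections agree in the first $L$
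places. By compactness, a subsequence of these tuples would converge to $g_M+1$
points of a single fibre of $\pi$ with distinct prefixes of length $M$,
contradicting the definition of $g_M$.

Now prescribe $\pi(w)|_n$, and cut blocks of length $M$ from the left of $w|_n$
as long as at least $L$ symbols remain. By the choice of $L$, applied to
$w,\sigma^Mw,\sigma^{2M}w,\ldots\in\Om$, each block has at most $g_M$ possible
values. Each leftover symbol has at most $a$. Hence $f_n\le g_M^{n/M}a^L$, and so
$\limsup_n\frac1n\log f_n\le\frac1M\log g_M$. Let $M\to\infty$.
\end{proof}

Next we express covering numbers through digits. For $0<t\le1$ let $k(t)$ and
$l(t)$ be the least integers with $a^{k(t)}\ge2/t$ and $b^{l(t)}\ge2/t$. Then
$1\le k(t)\le l(t)$, and
\begin{equation}\label{eq:kl}
a^{k(t)},\ b^{l(t)}\in[2/t,\ 2a/t).
\end{equation}
The \textbf{$(n,t)$-address} of $\omega\in\Om^\N$ is the list of words
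\[
\big(x_1|_n,\dots,x_{k(t)}|_n;\ y_1|_n,\dots,y_{l(t)}|_n\big).
\]
For $0<\rho<r\le1$, forgetting digits maps the set of $(n,\rho)$-addresses onto
the set of $(n,r)$-addresses. Let $W_n=W_n(r,\rho)$ be the size of the largest
fibre of this \textbf{forgetful map}.

\begin{lem}\label{lem:balls}
Given $0<\rho<r\le1$, there are $L,K\in\N$ such that for every $M\in\N$, with
$C_M=K(9a)^{2M}$,
\[
C_M^{-1}\,W_{M+L}\le\sup_{z\in X_\Om}N_{d_M}(B_{d_M}(z,r),\rho)\le C_M\,W_{M+L}.
\]
\end{lem}

\begin{proof}
Choose $L$ with $2^{-L}<\rho/2$, and put $K=(ab)^{l(\rho)L}$ and $n=M+L$. We use
two facts, valid for $t\in\{r,\rho\}$.

\smallskip
(i) \textit{The points $\Phi(\omega)$ for which $\omega$ has a given
$(n,t)$-address form a set of $d_M$-diameter less than $t$.}

By \eqref{eq:kl}, the coordinates $\xi_j,\eta_j$ with $j\le n$ vary by at most
$t/2$ on this set. After fewer than $M$ shifts this still holds for $j\le L$, and
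the indices $j>L$ contribute at most $2^{-L}$ to $d$. So the diameter is at most
$t/2+2^{-L}<t$.

\smallskip
(ii) \textit{The sequences $\omega$ for which $\Phi(\omega)$ lies in a given ball
$B_{d_M}(z,t)$ have at most $C_M$ different $(n,t)$-addresses.}

Write $\Phi(\omega)=(\xi,\eta)$ and $k=k(t)$, and let $j\le M$. After $j-1$ shifts
the coordinate $\xi_j$ has weight $1/2$ in $d$, so it is confined to a fixed
interval of length $4t$. The digits $x_{1,j},\dots,x_{k,j}$ are determined by the
integer $p=\sum_{m\le k}x_{m,j}a^{k-m}$, which satisfies $0\le a^k\xi_j-p\le1$.
Thus $p$ lies in a fixed interval of length $4ta^k+1<8a+1$, and takes at most $9a$
values. The same bound holds for the string $y_{1,j},\dots,y_{l(t),j}$. The digits
with $M<j\le n$ take at most $K$ values in all. This proves (ii).

\smallskip
By (ii), the sequences coding a ball of radius $r$ have at most $C_M$ addresses at
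scale $r$, hence at most $C_MW_n$ at scale $\rho$. By (i), the ball is covered by
that many sets of diameter less than $\rho$, and each of these lies in an open set
of diameter at most $\rho$. This is the upper bound.

Conversely, take an $(n,r)$-address with $W_n$ extensions to scale $\rho$. By (i),
the points with this address lie in one ball $B_{d_M}(z,r)$. A set of diameter at
most $\rho$ lies in a ball of radius $\rho$, so by (ii) it accounts for at most
$C_M$ of the extensions. At least $W_n/C_M$ such sets are therefore needed to
cover $B_{d_M}(z,r)$.
\end{proof}

\subsection{Calculation of the two-scale function}

\begin{proof}[Proof of Theorem \ref{thm:two-scale}]
Since $\#\Om|_n\le f_n\cdot\#\Om'|_n$, Lemma \ref{lem:words} and
\eqref{eq:entropies} give $\Delta\ge0$.

At level $m$, an $(n,t)$-address records an element of one of the sets in the
tower
\[
\Om|_n\xrightarrow{\ \pi_n\ }\Om'|_n\longrightarrow\{*\}:
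\]
the first if $m\le k(t)$, the second if $k(t)<m\le l(t)$, and the third if
$m>l(t)$. Different levels of $\omega\in\Om^\N$ do not constrain one another. So
the set of $(n,t)$-addresses is the Cartesian product of these sets over $m$, and
the forgetful map is a product of maps going down the tower. Put
\[
I_a=\{m\in\N:k(r)<m\le k(\rho)\},\qquad I_b=\{m\in\N:l(r)<m\le l(\rho)\}.
\]
The $m$-th factor includes the first arrow exactly when $m\in I_a$, and the second
exactly when $m\in I_b$. If it includes neither, it is the identity. The largest
fibres of the first arrow, the second arrow and their composition have sizes
$f_n$, $\#\Om'|_n$ and $\#\Om|_n$. Therefore
\begin{equation}\label{eq:product}
W_n=f_n^{\#(I_a\setminus I_b)}\,(\#\Om'|_n)^{\#(I_b\setminus I_a)}\,
(\#\Om|_n)^{\#(I_a\cap I_b)}.
\end{equation}
By Lemma \ref{lem:words} and \eqref{eq:entropies},
\[
\lim_{n\to\infty}\frac{\log W_n}{n}
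=\hc\,\#I_a+h'\,\#I_b-\Delta\,\#(I_a\cap I_b).
\]
By Lemma \ref{lem:balls}, this limit differs from $S(X_\Om,r,\rho)$ by at most
$2\log(9a)$. Since $k\le l$, we have $\#(I_a\cap I_b)=(k(\rho)-l(r))^+$. To obtain
\eqref{eq:two-scale}, insert
\[
k(t)=\frac{\log(1/t)}{\log a}+O(1),\qquad l(t)=\frac{\log(1/t)}{\log b}+O(1),
\]
and note that $h$, $h'$ and $\hc$ lie in $[0,\log(ab)]$.
\end{proof}

\subsection{Calculation of the mean Assouad dimension and spectrum}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Every ball $B_{d_M}(z,1)$ is the whole of $X_\Om$. So \eqref{eq:two-scale} with
$r=1$ gives $\mmdim=D-\Delta/\log a$, which is \eqref{eq:M}.

With $\rho=r^{1/\theta}$, formula \eqref{eq:two-scale} becomes
\[
S(X_\Om,r,\rho)=s_\theta\log\frac r\rho+O(1),\qquad
s_\theta=D-\frac{\Delta}{1-\theta}
\Big(\frac1{\log a}-\frac\theta{\log b}\Big)^{+}.
\]
As $S\ge0$ and $r/\rho\to\infty$ when $r\to0$, it follows that
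$\madim^\theta=s_\theta$.

Taking $\theta=\log b/\log a$ gives $\madim\ge s_\theta=D$. On the other hand
$\Delta\ge0$, so $S(X_\Om,r,\rho)\le D\log(r/\rho)+O(1)$ for $r\le1$. This bound
persists for $r>1$, where $S(X_\Om,r,\rho)$ equals $S(X_\Om,1,\rho)$ if $\rho<1$
and vanishes otherwise. Hence $\madim=D$, which is \eqref{eq:A}.

Finally, $\Delta\ge0$ lets us write
\[
s_\theta=\min\left\{
\frac{\big(D-\frac\Delta{\log a}\big)-\theta\big(D-\frac\Delta{\log b}\big)}
{1-\theta},\ D\right\}.
\]
Here $D-\frac{\Delta}{\log a}=\mmdim$ and
$D-\frac\Delta{\log b}=\big(\frac1{\log a}-\frac1{\log b}\big)\hc+\frac h{\log b}$,
so this is \eqref{eq:spec}.
\end{proof}

\section{On the original proof}\label{sec:comparison}

The argument in \cite[Subsections 5.2--5.5]{HS26} passes through two auxiliary
versions of $S$. The first uses supremum metrics on finite-dimensional
projections, and the second uses approximate squares. Their equivalence with the
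definition is justified there by analogy with full shifts and with planar carpets.
Lemma \ref{lem:balls} replaces both steps and is proved in full.

Covers by successively smaller rectangles are then constructed four times,
according to the order of the stopping levels: twice for the dimension (Claim 5.8)
and twice for the spectrum (Propositions 5.10 and 5.11). Three lower bounds are
obtained by revisiting these constructions, and Tsukamoto's theorem is quoted to
identify the metric mean dimension. All of this is replaced by the identity
\eqref{eq:product}, in which the order of the stopping levels enters only through
the number $\#(I_a\cap I_b)$. The phase transition at $\theta=\log b/\log a$ is
the point at which the two intervals stop overlapping.

\begin{rem}
Lemma \ref{lem:words} is stated as \cite[Lemma 5.6]{HS26}. The argument given
there attaches one fixed tail to all words of $\pi_n^{-1}(v)$, which would give
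$g_n=f_n$. In a general subshift the resulting sequences need not belong to $\Om$.
For instance, $\pi$ is injective on
\[
\Om=\{(0,0)^\infty,\ (0,1)^\infty,\ (1,0)(0,1)^\infty\},
\]
so $g_1=1$, whereas $f_1=2$. The compactness argument above shows that the
statement itself is correct.
\end{rem}

\end{document}
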